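\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\HZ}{H\underline{\mathbb Z}}
\newcommand{\MUR}{MU_{\mathbb R}}
\newcommand{\MUG}{MU^{(\!(G)\!)}}
\newcommand{\BPG}[1]{BP^{(\!(G)\!)}\langle #1\rangle}
\newcommand{\cp}{\mathbf{CP}}
\newcommand{\rp}{\mathbf{RP}}
\newcommand{\M}{\mathbf M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
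\DeclareMathOperator{\Map}{Map}

\title{Wilson spaces for norms of Real bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

Wilson proved in~\cite{W1} that the homology of $\Omega^\infty\Sigma^{2k}MU$ is free and concentrated in even degrees. In~\cite{W2} he showed that, for a range of $k$, the corresponding spaces for $BP\langle m\rangle$ split off from those for $BP$. Hill and Hopkins~\cite{HH} found the Real form of the first result: the $C_2$-spectrum
\[
\HZ\wedge\Omega^\infty(S^{k\rho}\wedge\MUR)_+
\]
is a wedge of suspensions of $\HZ$ by multiples of the regular representation $\rho$. In this paper both of Wilson's theorems are extended to all cyclic $2$-groups.

Let $G$ be a nontrivial cyclic $2$-group and let $\MUG=N_{C_2}^G\MUR$ be the spectrum of~\cite{HHR}. By a \emph{slice cell} we mean a $G$-spectrum
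\[
G_+\wedge_HS^{m\rho_H},\qquad 1\ne H\subset G,\quad m\in\Z,
\]
where $\rho_H$ is the real regular representation. An $\HZ$-module is \emph{pure} if it has the form $\HZ\wedge W$ for a wedge $W$ of slice cells, and a $G$-space $X$ is \emph{pure} if $\HZ\wedge X_+$ is. A pure module is determined by the graded $\Z[G]$-module $A$ of its underlying homotopy groups, and we write it as $\M(A)$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $W$ be a wedge of slice cells of finite type, for instance $S^{k\rho_G}$ with $k\in\Z$, and put $E=W\wedge\MUG$. The $G$-space $\Omega^\infty E$ is pure. More precisely, there is an equivalence of $\HZ$-modules
\[
\HZ\wedge(\Omega^\infty E)_+\approx\M\big(\Z[\pi^u_0E]\otimes\Sym(\pi^u_{>0}E)\big).
\]
\end{thm}

The statement is integral. For $G=C_2$ it gives back the main theorem of~\cite{HH}, including its Hopf ring form (Remark~\ref{rem:hopf}). In general it determines the mod $2$ homology of every fixed point space (Corollary~\ref{cor:fixed}). It is false for the quaternion group (Remark~\ref{rem:q8}).

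The second result concerns the $2$-local quotients $\BPG m$ of~\cite{BHSZ}, whose construction is recalled in \S\ref{sec:trunc}. For $|G|\ge4$ it gives the exact range in which Wilson's splitting holds.

\begin{thm}\label{thm:split}
Let $m\ge1$. If $k\le2^{m+1}-2$, then the map
\[
\Omega^\infty\big(S^{k\rho_G}\wedge\MUG_{(2)}\big)\to\Omega^\infty\big(S^{k\rho_G}\wedge\BPG m\big)
\]
has an equivariant section, and its target is $2$-locally pure. If $|G|\ge4$ and $k>2^{m+1}-2$, then both assertions fail.
\end{thm}

An analogue for $\MUG$ of the Real Wilson theorem is announced, without a formulation, in the introduction of~\cite{HH}. The expectation that something like Theorem~\ref{thm:main} holds is therefore due to Hill and Hopkins. To our knowledge neither a statement nor a proof has appeared. For $G=C_2$, the homology of the fixed point spaces was computed by Kitchloo and Wilson~\cite{KW1}, who also obtained Real unstable splittings~\cite{KW2}. For recent applications of Real Wilson spaces see~\cite{QZ}. The existence of unstable cell decompositions, also announced in~\cite{HH}, is not considered here.

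The proof in~\cite{HH} is an induction on $k$ using the bar spectral sequence. Ours is an induction over the subgroups of $G$, and has two parts. The first is algebraic. We present the indecomposables of the underlying Ravenel--Wilson Hopf ring by free $G/C_2$-orbits of equations, and show that these equations remain a regular sequence on the fixed locus of each subgroup. It follows that the underlying homology of the identity component of $\Omega^\infty E$ is equivariantly a retract of the homology of a wedge of norms of smash powers of $\cp^\infty$. The second part carries this information to the fixed point spaces, one subgroup at a time. It uses the exactness of Lannes' functor $\Fix$~\cite{La} and Carrick's theorem that $\MUG$ is cofree~\cite{Ca}.

The paper is arranged as follows. In \S\ref{sec:pure} we translate questions about pure modules into questions about lattices. The algebraic part of the argument is in \S\ref{sec:alg} and the passage to fixed points is in \S\ref{sec:fix}. They are combined in \S\ref{sec:main} to prove Theorem~\ref{thm:main}, and Theorem~\ref{thm:split} is deduced in \S\ref{sec:split}. General conventions are listed in the appendix. Throughout, $G$ has order $2\mu$ and generator $\gamma$, and $H'$ is the subgroup of index two in a nontrivial subgroup $H$.

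\numberwithin{equation}{section}

\section{Lattices and pure modules}\label{sec:pure}

This section identifies pure modules with certain representations of $G$, and their geometric fixed points with Brauer quotients.

\subsection{Regular lattices}

The \emph{weight} of a homology class is half its dimension.

\begin{defin}
A \emph{regular lattice} is a graded $\Z[G]$-module isomorphic to the underlying homology of a wedge of slice cells.
\end{defin}

A regular lattice has a basis which $G$ permutes up to sign. Stabilizers of basis elements will always be understood up to sign. The element $\gamma^\mu$ acts by $(-1)^w$ in weight $w$.

For an element $y$ of a commutative $G$-ring, fixed up to sign by $K\subset H$, write $N_K^Hy=\prod_{h\in H/K}hy$. This is defined up to sign. A monomial with stabilizer $H$ in the basis of a regular lattice is a product of such norms. Since smash products of slice cells are wedges of slice cells, and $N_K^HS^{m\rho_K}=S^{m\rho_H}$, regular lattices are closed under tensor products and symmetric powers. An example is
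\[
\Z[G\cdot y]=\Z[y,\gamma y,\dots,\gamma^{\mu-1}y],\qquad\gamma^\mu y=(-1)^wy,
\]
where $y$ has weight $w$.

Two slice cells of the same dimension, induced from $H$ and $K$, have the same orientation character on $H\cap K$. The double coset formula therefore gives
\begin{equation}\label{eq:hom}
\Hom_G(A,B)/2=\Hom_G(A/2,B/2)
\end{equation}
for regular lattices of finite rank. In particular the $2$-local homology of a slice cell has a local endomorphism ring. So over $\Z_{(2)}$ a summand of a regular lattice of finite type is regular.

\subsection{Brauer quotients}

For a $\Z[G]$-module $A$ put $\Br_1A=A/2$ and
\[
\Br_HA=(A/2)^H/\operatorname{tr}_{H'}^H(A/2)^{H'}\qquad(H\ne1).
\]
This is the Brauer quotient~\cite{Br}. If $A/2=\F\{T\}$ is a permutation module then $\Br_HA=\F\{T^H\}$. Hence on regular lattices and their summands $\Br_H$ commutes with tensor products, and there is a natural isomorphism
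\begin{equation}\label{eq:iterate}
\Br_HA\approx\hat H^0(H/H';\Br_{H'}A).
\end{equation}
The next result is an integral form of a criterion due to Bouc~\cite{Bo}.

\begin{lem}\label{lem:bouc}
Let $0\to A_n\to\dots\to A_0\to0$ be a complex of summands of regular lattices of finite rank. Suppose that $A_\bullet/p$ for all odd primes $p$, and $\Br_HA_\bullet$ for all $H\ne1$, have homology only in degree $0$. Then $A_\bullet$ is the sum of $H_0(A_\bullet)$ and a contractible complex of $\Z[G]$-modules. The same holds over $\Z_{(2)}$.
\end{lem}

\begin{proof}
By induction on $n$ it suffices to show that the top differential $f:A\to B$ has a retraction, and this can be checked one prime at a time. At an odd prime $f$ has a linear retraction, which we average over $G$.

At $2$ it suffices, by~\eqref{eq:hom}, to find a retraction modulo $2$. By the Krull--Schmidt theorem $A/2$ and $B/2=\F\{T\}$ are permutation modules without free orbits. Let $\F\{G/H\}$ be a summand of $A/2$. By hypothesis its composite with $f$ and the projection $\F\{T\}\to\F\{T^H\}$ is a monomorphism of $\F[G/H]$-modules. This splits, because free $\F[G/H]$-modules are injective. Thus $\F\{G/H\}$ can be removed from both $A/2$ and $B/2$, and we finish by induction on the rank.
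\end{proof}

\subsection{Geometric fixed points}

For $H\ne1$ one has
\begin{equation}\label{eq:gap}
\pi^H_{j\rho_H}\HZ=\begin{cases}\Z&j=0\\0&j\ne0,\end{cases}
\qquad\qquad\pi^H_{j\rho_H-1}\HZ=0.
\end{equation}
For $j\le0$ this follows from connectivity. For $j>0$ the groups are $\tilde H^0$ and $\tilde H^1$ of $S^{j\rho_H}/H$, which is the suspension of a connected space. By~\eqref{eq:gap} and the double coset formula, $\pi^u_*$ is a symmetric monoidal equivalence from the homotopy category of pure modules to the category of regular lattices. Its inverse is the functor $\M$.

For $H\ne1$ the ring $\Phi^H\HZ$ is connective with $\pi_0=\F$. Following~\cite{HH}, for an $\HZ$-module $L$ put
\[
\bar\Phi^HL=H\F\underset{\Phi^H\HZ}{\wedge}\Phi^HL.
\]
Then $\pi_*\bar\Phi^H(\HZ\wedge X_+)=H_*(X^H;\F)$. A map of bounded below $\HZ$-modules is an equivalence if it induces an isomorphism on $\pi^u_*$ and on every $\pi_*\bar\Phi^H$.

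\begin{lem}\label{lem:phi}
For pure modules $L$ there is a natural monoidal isomorphism
\[
\pi_m\bar\Phi^HL\approx\Br_H(\pi^u_{m|H|}L).
\]
\end{lem}

\begin{proof}
Both sides receive natural maps from $\pi^H_{m\rho_H}L$, compatible with products. We claim that these are onto and have the same kernel. It is enough to consider $L=\HZ\wedge H_+\wedge_KS^{l\rho_K}$. Both sides then vanish unless $K=H$ and $l=m$, and in that case both maps are $\Z\to\F$.
\end{proof}

\section{The ring of additive curves}\label{sec:alg}

In this section we study a ring $\cQ$ which will turn out to describe the indecomposables in the homology of the Wilson spaces. The goal is Proposition~\ref{prop:Q}. For $G=C_2$ the presentation of $\cQ$ given below is that of Ravenel and Wilson~\cite{RW}.

\subsection{Generators}

Let $\Lambda=\pi^u_*\MUG$, regarded as a subring of
\[
\cH=H_*\MUG=\Z[G\cdot c_2,G\cdot c_3,\dots].
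\]
Here $c_j$ has weight $j-1$. It is the image of the generator $\beta_j\in H_{2j}\cp^\infty$ under the orientation coming from the first smash factor. The series $c(x)=x+\sum_{j\ge2}c_jx^j$ is the exponential of the associated formal group law $F$, and
\[
\theta=\gamma c\circ c^{-1}:F\to\gamma F
\]
is a strict isomorphism defined over $\Lambda$. Since the underlying spectrum of $\MUG$ is $MU^{\wedge\mu}$, the ring $\Lambda$ is a polynomial algebra over the Lazard ring, and is generated by the coefficients of $F$ and of the $\gamma^l\theta$. From $\gamma^\mu c(x)=-c(-x)$ we get
\begin{equation}\label{eq:conj}
\gamma^{\mu-1}\theta\circ\dots\circ\gamma\theta\circ\theta=-[-1]_F.
\end{equation}

Let
\[
R=\Lambda[b_1][G\cdot b_2,G\cdot b_3,\dots],\qquad b(x)=\sum_{j\ge1}b_jx^j,
\]
where $b_1$ is fixed by $G$ and $b_j$ has weight $j-1$. We give $R$ a second grading, the \emph{degree}, in which $\Lambda$ has degree $0$ and $b_j$ has degree $j$. The \emph{index} is the degree minus the weight, so that each $b_j$ has index $1$.

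\begin{defin}
The ring $\cQ$ is the image of the equivariant $\Lambda$-algebra map $R\to\cH[b_1]$ sending $b(x)$ to $c(b_1x)$. Its part of degree $d$ and weight $w$ is $\cQ_{d,w}$.
\end{defin}

\subsection{Relations}

The coefficients of the series
\begin{equation}\label{eq:rel}
b(x+y)-F(b(x),b(y)),\qquad\gamma b(x)-\theta(b(x))
\end{equation}
vanish in $\cQ$. Let $I_n\subset R$ be the $G$-stable ideal generated by the coefficients of total degree at most $n$. Note that $I_1=0$. Put $\nu_j=p$ if $j$ is a power of a prime $p$, and $\nu_j=1$ otherwise, and let
\[
\Delta_j(x,y)=\big((x+y)^j-x^j-y^j\big)/\nu_j.
\]
Modulo $I_{j-1}$, the terms of degree $j$ in the first series form a symmetric $2$-cocycle. By Lazard's lemma~\cite{Lz} they equal $u_j\Delta_j(x,y)$, where $u_j$ is an integral combination of their coefficients. Let $v_j$ be the coefficient of $x^j$ in the second series. Then $I_j$ is generated by $I_{j-1}$, $G\cdot u_j$ and $G\cdot v_j$.

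When $\nu_j$ is odd, define $g_j\in\Z[\gamma]$ by
\[
1+\gamma+\dots+\gamma^{\nu_j-1}=\nu_j+(\gamma-1)g_j.
\]
For $j\ge2$ put
\[
f_j=\begin{cases}v_j&\nu_j=2\\u_j+g_jv_j&\nu_j\text{ odd.}\end{cases}
\]
This element has the same degree and weight as $b_j$.

\begin{lem}\label{lem:rel}
The ideal $I_n$ is generated by $G\cdot f_2,\dots,G\cdot f_n$.
\end{lem}

\begin{proof}
Work modulo $I_{j-1}$ and modulo terms of degree $j+1$ in $x$ and $y$, so that $\gamma b=\theta\circ b+v_jx^j$. Substituting this in the $\gamma$-translate of the first series in~\eqref{eq:rel} gives
\begin{equation}\label{eq:uv1}
(\gamma-1)u_j=\nu_jv_j.
\end{equation}
Iterating it and using~\eqref{eq:conj} gives $b(-x)=[-1]_Fb(x)-\sum_{l<\mu}(\gamma^lv_j)x^j$. Setting $y=-x$ in the first series then gives
\begin{equation}\label{eq:uv2}
(1+\gamma+\dots+\gamma^{\mu-1})v_j=\Delta_j(1,-1)u_j.
\end{equation}

Now divide further by $G\cdot f_j$. We must show that $u_j=v_j=0$. If $\nu_j=2$, then $\Delta_j(1,-1)=-1$ and this follows from~\eqref{eq:uv2}. If $\nu_j$ is odd, then $u_j=-g_jv_j$, and by~\eqref{eq:uv1} the element $v_j$ is killed by $1+\dots+\gamma^{\nu_j-1}$. This settles the case $\nu_j=1$. In the remaining case $j$ is odd, so $\Delta_j(1,-1)=0$ and $v_j$ is also killed by $1+\dots+\gamma^{\mu-1}$. These two polynomials generate the unit ideal of $\Z[\gamma]$, because $\nu_j$ and $\mu$ are coprime.
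\end{proof}

Let $r_j\in\Lambda$ be the image of $-f_j$ under the equivariant $\Lambda$-algebra map $b(x)\mapsto x$. By Lemma~\ref{lem:rel} the $G\cdot r_j$ generate the augmentation ideal of $\Lambda$. Comparing ranks with $\cH$ shows that
\[
\Lambda=\Z[G\cdot r_2,G\cdot r_3,\dots].
\]
Up to a shift of indices this is an integral form of the description in~\cite[\S5]{HHR}. In particular $\Lambda$ and $R$ are regular lattices. The element $r_{2^i}$ is the coefficient of $x^{2^i}$ in $\theta$. Modulo the decomposables of $\cH$,
\begin{equation}\label{eq:r}
r_j\equiv\begin{cases}(\gamma-1)c_j&\nu_j=2\\(1+\dots+\gamma^{\nu_j-1})c_j&\nu_j\text{ odd.}\end{cases}
\end{equation}

\subsection{A dimension count}

Let $H\ne1$ have index $s$ in $G$. The largest quotient ring of $R/2$ on which $H$ acts trivially is
\[
R_H=\F[b_1][\gamma^lr_j,\gamma^lb_j\mid j\ge2,\ 0\le l<s].
\]
The norm $N_{C_2}^H$ is additive modulo transfers, and so defines a ring map
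\begin{equation}\label{eq:norm}
R_H\to\Br_HR
\end{equation}
which multiplies all gradings by $|H|/2$. Inspection of monomials shows that it is an isomorphism onto the part of index divisible by $|H|/2$. Moreover $\Br_HR$ is free over $R_H$ on the $b_1^i$ with $0\le i<|H|/2$.

\begin{lem}\label{lem:reg}
The elements $\gamma^lf_j$ with $j\ge2$ and $0\le l<s$ form a regular sequence in $R_H$. For an odd prime $p$, those with $0\le l<\mu$ form a regular sequence in $R/p$.
\end{lem}

\begin{proof}
In the first case put $p=2$ and
\[
\phi=\gamma^{s-1}\theta\circ\dots\circ\theta,\qquad\psi(x)=\phi(x)-x.
\]
In the second put $s=\mu$ and $\psi=[p]_F$. Write $\psi_j$ for the coefficient of $x^j$. In both cases $\psi_p,\psi_{p^2},\dots$ belong to a system of polynomial generators of the ring generated by the $\gamma^lr_j$. For odd $p$ this is a standard property of the Lazard ring. For $p=2$ it holds because $\psi_{2^i}\equiv\sum_{l<s}\gamma^lr_{2^i}$ modulo decomposables.

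Fix $n$ and keep only the variables and equations with $j\le n$. There are $s(n-1)$ homogeneous equations in $2s(n-1)+1$ variables. So it suffices to show that their zero locus over $\overline{\mathbb F}_p$ has dimension at most $s(n-1)+1$.

By Lemma~\ref{lem:rel}, at a point of this locus the series~\eqref{eq:rel} and their translates vanish through degree $n$. It follows that
\begin{equation}\label{eq:psi}
\psi(b(x))\equiv0\mod x^{n+1}.
\end{equation}
Indeed $\phi\circ b\equiv\gamma^sb=b$ in the first case, and $[p]_Fb(x)\equiv b(px)=0$ in the second. It also follows that the $\gamma^lb$ are determined by $b$ and the $r$-coordinates. If $j$ is not a power of $p$ then $\nu_j$ is a unit, and the equation $u_j=0$ expresses $b_j$ as a polynomial without constant term in $b_1,\dots,b_{j-1}$.

Let $\ell=\lfloor\log_pn\rfloor$. The part of the locus where $b\equiv0$ has dimension at most $s(n-1)$. Elsewhere $b$ has order $p^a$ for some $0\le a\le\ell$. A point of this stratum is determined by its $r$-coordinates and by the $\ell-a+1$ numbers $b_{p^a},\dots,b_{p^\ell}$. By~\eqref{eq:psi} the $r$-coordinates satisfy
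\begin{equation}\label{eq:stratum}
\psi_p=\dots=\psi_{p^{\ell-a}}=0,
\end{equation}
which is a condition of codimension $\ell-a$. The stratum therefore has dimension at most $s(n-1)+1$.
\end{proof}

\subsection{The structure of $\cQ$}

\begin{prop}\label{prop:Q}
The map $R\to\cQ$ has a section as a map of bigraded $\Z[G]$-modules. For $H\ne1$ the ring $\Br_H\cQ$ is the quotient of $\Br_HR$ by the elements $N_{C_2}^H(\gamma^lf_j)$. For all $d\ge0$ there are isomorphisms of $\Z[G]$-modules $\cQ_{d,w}\approx\Lambda_w$.
\end{prop}

\begin{proof}
Let $S=\Z[G\cdot f_2,G\cdot f_3,\dots]$ be the abstract polynomial ring, mapping to $R$, and let $\cQ'=R\otimes_S\Z$. In each bidegree the normalized bar complex $B(R,S,\Z)$ is a bounded complex of regular lattices of finite rank. Its Brauer quotient is $B(\Br_HR,\Br_HS,\F)$, and $\Br_HS$ is polynomial on the norms of the $\gamma^lf_j$ with $l<s$. By Lemma~\ref{lem:reg} and the freeness of~\eqref{eq:norm}, the hypotheses of Lemma~\ref{lem:bouc} hold. This proves the first two assertions for $\cQ'$, and shows that $\Tor^S_i(R,\Z)=0$ for $i>0$. A section of $R\to\cQ'$ therefore gives isomorphisms of bigraded $\Z[G]$-modules
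\begin{equation}\label{eq:cancel}
S\otimes\cQ'\approx R\approx S\otimes\Lambda[b_1],
\end{equation}
of which the second matches $b_j$ with $f_j$. So the free abelian group $\cQ'_{d,w}$ has the rank of $\Lambda_w$. It maps onto $\cQ_{d,w}$, which contains $\Lambda_wb_1^d$. Hence $\cQ'=\cQ$.

The last assertion is clear for $w=0$. By induction on $w$, \eqref{eq:cancel} gives
\[
\cQ_{d,w}\oplus A\approx\Lambda_w\oplus A
\]
for a regular lattice $A$ of finite rank and weight $w>0$. The homology of each slice cell $G_+\wedge_HS^{i\rho_H}$ of weight $w$ is a summand of $\Lambda_w$, generated by $N_{C_2}^Hr_{i+1}$. So $A$ is a summand of a sum of copies of $\Lambda_w$. In this situation Jacobinski's cancellation theorem (\cite{Ja}, \cite[\S51]{CR}) says that $A$ can be cancelled, provided that $\operatorname{End}_G(\Lambda_w\otimes\mathbb Q)$ has no totally definite quaternion algebra as a factor. Since $G$ is abelian, all its factors are matrix algebras over fields.
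\end{proof}

\section{Passage to fixed points}\label{sec:fix}

We now give a criterion for purity, Theorem~\ref{thm:criterion}, whose main hypothesis concerns only underlying homology. In this section cohomology has coefficients in $\F$, the group $\Gamma$ has order two, $H^*_\Gamma$ is Borel cohomology, and $H^*B\Gamma=\F[t]$.

\subsection{The functor $\Fix$}

The functor $L\mapsto\F[t]\otimes L$, from unstable modules over the Steenrod algebra to unstable $\F[t]$-modules, has a left adjoint $\Fix$. We use three facts about it.
\begin{enumerate}
\item[(F1)] The functor $\Fix$ is exact~\cite[\S4.6]{La}.
\item[(F2)] The kernel of the unit $M\to\F[t]\otimes\Fix M$ is the $t$-power torsion submodule of $M$~\cite[Corollary~2.3]{LZ}.
\item[(F3)] Let $Y$ be a connected $\Gamma$-space with finitely many nonzero homotopy groups, all finite $2$-groups. Then $\Fix H^*_\Gamma Y\to H^*(Y^{h\Gamma})$ is an isomorphism. This is the geometric interpretation of the functor $T$ \cite{DS,Mo}, applied to the Borel construction as in~\cite[\S4]{La}.
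\end{enumerate}

Call a $\Gamma$-space $Y$ \emph{good} if the restriction
\[
r:H^*_\Gamma Y\to\F[t]\otimes H^*(Y^\Gamma)
\]
is adjoint to an isomorphism $\Fix H^*_\Gamma Y\approx H^*(Y^\Gamma)$. For pointed spaces one may equally use reduced cohomology. The map $r$ is natural for maps of genuine suspension spectra. To see this, embed its target in the $H\F^{t\Gamma}$-cohomology of $Y^\Gamma$. The composite is then given by applying $\Phi^\Gamma$ to maps into $F(E\Gamma_+,H\F)$. In particular a stable retract of a good space is good.

\begin{lem}\label{lem:good}
Let $D$ be a $0$-connected spectrum with an action of $\Gamma$, and let $Y=\Omega^\infty D$. Suppose that the homotopy groups of $D$ and $D^{h\Gamma}$ are finitely generated, and that $\pi_0D^{h\Gamma}=0$. Then $\Fix H^*_\Gamma Y\to H^*(Y^{h\Gamma})$ is an isomorphism.
\end{lem}

\begin{proof}
For a $0$-connected spectrum $B$ of finite type we have
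\begin{equation}\label{eq:complete}
\varinjlim H^*\Omega^\infty(B/2^n)=H^*\Omega^\infty B.
\end{equation}
This follows from the Serre spectral sequences of the maps $\Omega^\infty B\to\Omega^\infty(B/2^n)$, since multiplication by $2$ on $B$ induces a nilpotent map of each $\tilde H^i\Omega^\infty B$.

Put $D_n=\tau_{\le n}(D/2^n)$. By~\eqref{eq:complete} and the Borel spectral sequence, $H^*_\Gamma Y=\varinjlim H^*_\Gamma\Omega^\infty D_n$. As $\Fix$ preserves colimits, (F3) gives
\[
\Fix H^*_\Gamma Y=\varinjlim H^*\Omega^\infty(D_n^{h\Gamma}).
\]
Let $B=\tau_{\ge1}(D^{h\Gamma})$. The map of towers $B/2^n\to D_n^{h\Gamma}$ has limit $B^\wedge_2\to(D^{h\Gamma})^\wedge_2$, which by our hypotheses is an isomorphism on $\pi_i$ for $i\ge0$. The homotopy groups in both towers are finite, so the map of towers is a pro-isomorphism on these $\pi_i$. After applying $\Omega^\infty$ it is therefore a pro-isomorphism on homology~\cite[III.3]{BK}. Now use~\eqref{eq:complete} again.
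\end{proof}

\subsection{Standard spaces}

Let $C_2$ act on $\cp^\infty$ by conjugation. For $H\ne1$ and $j\ge0$ let
\[
T_H^j=N_{C_2}^H\big((\cp^\infty)^{\wedge j}\big)
\]
be the indexed smash product. Its $H$-fixed point space is $(\rp^\infty)^{\wedge j}$. This family of pointed spaces is closed under smash products, norms, and restriction to nontrivial subgroups.

\begin{defin}
A \emph{standard space} is a wedge of pointed $G$-spaces $G_+\wedge_HT_H^j$ in which each value of $j$ occurs only finitely often.
\end{defin}

If $P$ is standard then $\HZ\wedge P$ is pure (compare~\cite{Hi}). For the $C_2$-space $(\cp^\infty)^{\wedge j}$ this follows from its cell structure and~\eqref{eq:gap}. The general case is obtained by applying $N_{C_2}^H$, using the distributive law, and extending scalars along the ring map $N_{C_2}^H\HZ\to\HZ$.

For $I=(i_1,\dots,i_j)$ let $\beta_I$ and $\alpha_I$ be the classes of the corresponding cells of $(\cp^\infty)^{\wedge j}$ and $(\rp^\infty)^{\wedge j}$. Lemma~\ref{lem:phi} gives an isomorphism
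\begin{equation}\label{eq:cells}
\tilde H_*(P^H;\F)\approx\Br_H\tilde H_*P.
\end{equation}
On a summand $T_H^j$ it sends $\alpha_I$ to $N_{C_2}^H\beta_I$. This follows by naturality from the case of $N_{C_2}^H(\cp^{i_1}\wedge\dots\wedge\cp^{i_j})$, for which the two groups in question have order two.

The $H/H'$-space $P^{H'}$ is a wedge, of finite type, of $\Gamma$-spaces of the forms
\begin{equation}\label{eq:forms}
\Gamma_+\wedge V,\qquad(\cp^\infty)^{\wedge j},\qquad(\rp^\infty)^{\wedge j}\wedge(\rp^\infty)^{\wedge j},
\end{equation}
where $\Gamma$ exchanges the two factors of the last one. For any such wedge $U$, sending $\alpha_I$ to $\beta_I$ or to $\alpha_I\otimes\alpha_I$ defines an isomorphism
\begin{equation}\label{eq:double}
\tilde H_m(U^\Gamma;\F)\approx\hat H^0\big(\Gamma;\tilde H_{2m}(U;\F)\big).
\end{equation}
For $U=P^{H'}$ it corresponds to~\eqref{eq:iterate} under~\eqref{eq:cells}.

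\subsection{One step}

The next proof uses the description of Borel cohomology by the Singer construction. This description is familiar from the theory of conjugation spaces~\cite{FP,PRS}, and its relation to $\Fix$ is studied in~\cite{Po}.

\begin{prop}\label{prop:step}
Let $U$ be a wedge of finite type of spaces~\eqref{eq:forms}, let $Y$ be a good $\Gamma$-space, and let $f:\Sigma^\infty U\to\Sigma^\infty Y_+$ be a map of $\Gamma$-spectra. Suppose that $\tilde H_*(U;\F)\to H_*(Y;\F)$ is a split epimorphism of $\Gamma$-modules, with kernel $\mathcal K$. Then
\[
\tilde H_*(U^\Gamma;\F)\to H_*(Y^\Gamma;\F)
\]
is onto, and its kernel corresponds to $\hat H^0(\Gamma;\mathcal K)$ under~\eqref{eq:double}.
\end{prop}

\begin{proof}
Put $M=\tilde H^*_\Gamma U$ and $L=\tilde H^*(U^\Gamma)$. We first note that $U$ is good. The Borel cohomology of $\Gamma_+\wedge V$ is $t$-torsion, so $\Fix$ of it is zero. The other summands are stable retracts of $(\cp^\infty)^j_+$ and $(\rp^\infty\times\rp^\infty)^j_+$. These products have fixed points equivalent to their homotopy fixed points, and Lemma~\ref{lem:good} applies to them. Finally $M$ and $L$ are direct sums over the wedge summands, and $\Fix$ preserves sums.

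Write $a\mapsto\bar a$ for the isomorphism $L^m\approx\hat H^0(\Gamma;\tilde H^{2m}U)$ dual to~\eqref{eq:double}. There are linear maps $\St:L^m\to M^{2m}$ such that the underlying class of $\St(a)$ represents $\bar a$, and
\begin{equation}\label{eq:st}
r\St(a)=\sum_it^{m-i}\operatorname{Sq}^ia.
\end{equation}
On summands of the third kind, define $\St$ on a basis by Steenrod's external square. On those of the second kind use products of the Euler class of the tautological Real line bundle, which restricts to $a^2+ta$ on $B\Gamma\times\rp^\infty$. The classes $\St(a)$ and the transfers lift all the invariants of $\tilde H^*U$. So the Borel spectral sequence of $U$ collapses, and $M$ is spanned by the $t^i\St(a)$ together with the transfers. The transfers are killed by $t$, and hence by $r$.

By hypothesis $f$ is injective on the $E_2$-terms of the Borel spectral sequences. Thus the spectral sequence of $Y$ also collapses, and $M'=H^*_\Gamma Y$ is a submodule of $M$ carrying the induced filtration. By (F1), $L'=H^*(Y^\Gamma)$ is a submodule of $L$, and $\Fix(M/M')=L/L'$. By duality it remains to show that
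\[
a\in L'\iff\bar a\in\hat H^0(\Gamma;H^{2m}Y)\qquad(a\in L^m).
\]

Suppose that $\bar a\in\hat H^0(\Gamma;H^{2m}Y)$, and lift it to $y\in M'$. Modulo transfers,
\[
y=\sum_{i\le m}t^{2(m-i)}\St(a_i),\qquad a_i\in L^i,\quad a_m=a.
\]
All coefficients of $r(y)$ lie in $L'$. By~\eqref{eq:st}, for $n\le m$ the coefficient of $t^{2m-n}$ is $a_n+\sum_{i<n}\operatorname{Sq}^{n-i}a_i$. Induction on $n$ shows that $a_n\in L'$, and so $a\in L'$.

Conversely suppose that $a\in L'$. By~\eqref{eq:st}, $\St(a)$ lies in the kernel of the unit $M/M'\to\F[t]\otimes L/L'$. By (F2), $t^i\St(a)\in M'$ for some $i>0$. Its leading term $t^i\bar a$ therefore lies in $H^i(\Gamma;H^{2m}Y)$, and periodicity gives $\bar a\in\hat H^0(\Gamma;H^{2m}Y)$.
\end{proof}

\subsection{The induction}

\begin{thm}\label{thm:criterion}
Let $X$ be a $G$-space such that $H_*X$ is a regular lattice and $X^{H'}$ is a good $H/H'$-space for every $H\ne1$. Suppose there are a standard space $P$ and a map of $G$-spectra $f:\Sigma^\infty P\to\Sigma^\infty X_+$ for which $\tilde H_*P\to H_*X$ is a split epimorphism of $\Z[G]$-modules. Then $\HZ\wedge X_+\approx\M(H_*X)$.
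\end{thm}

\begin{proof}
Write $\tilde H_*P=A\oplus\mathcal K$, where $\mathcal K$ is the kernel. We claim that for each $H$ the map
\[
\Br_H\tilde H_*P\approx\tilde H_*(P^H;\F)\to H_*(X^H;\F)
\]
induced by $\Phi^Hf$ is onto with kernel $\Br_H\mathcal K$. This is clear for $H=1$. If it holds for $H'$, then $\Phi^{H'}f$ satisfies the hypothesis of Proposition~\ref{prop:step}, because $\Br_{H'}\mathcal K$ is an equivariant summand. The claim for $H$ follows from that proposition and~\eqref{eq:iterate}.

By Lemma~\ref{lem:phi} the composite $\M(A)\to\HZ\wedge P\to\HZ\wedge X_+$ is now an isomorphism on $\pi^u_*$ and on every $\pi_*\bar\Phi^H$. Hence it is an equivalence.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Let $E=W\wedge\MUG$ be as in Theorem~\ref{thm:main}. Put $X=\Omega^\infty E$, and let $X'\subset X$ be the component of the base point in the underlying space. We will reduce to $X'$ and verify the hypotheses of Theorem~\ref{thm:criterion} for it.

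\subsection{The fixed point spaces}\label{sec:components}

The groups $\pi^H_iE$ are finitely generated, since the Schubert cells give $E$ a filtration of finite type by slice cells. Moreover restriction is an isomorphism
\begin{equation}\label{eq:pi0}
\pi^H_0E\approx(\pi^u_0E)^H.
\end{equation}
After inverting $2$ this holds because the geometric fixed points of $E$ for nontrivial subgroups are $MO$-modules, and so vanish. At $2$, the Slice Theorem~\cite[Theorem~6.1]{HHR} says that the $d$-slice of $\MUG$ is the smash product of $\HZ_{(2)}$ with a wedge of slice cells of dimension $d$. The same then holds for $E$. The positive slices are $0$-connected and the negative ones have homotopy only in negative degrees. So $\pi_0^HE$ is $\pi_0^H$ of the zero slice, for which~\eqref{eq:pi0} is clear.

By~\eqref{eq:pi0} each $(X')^H$ is connected, and each component of $X$ contains a point fixed by the stabilizer of that component. Translation by these points gives an equivalence of $G$-spaces
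\begin{equation}\label{eq:product}
X\approx\pi^u_0E\times X'.
\end{equation}

\begin{lem}\label{lem:Xgood}
For $H\ne1$ the $H/H'$-space $(X')^{H'}$ is good.
\end{lem}

\begin{proof}
Carrick~\cite{Ca} proved that $\MUG\to F(EG_+,\MUG)$ is an equivalence. The same holds for $E$, since slice cells are dualizable and the wedge defining $E$ is also a product. With $\Gamma=H/H'$ this gives $(E^{H'})^{h\Gamma}=E^H$. It follows that the homotopy fixed point space of $(X')^{H'}$ is the connected space $(X')^H$. Now apply Lemma~\ref{lem:good} to $D=\tau_{\ge1}(E^{H'})$. The homotopy groups of $D^{h\Gamma}$ are finitely generated because those of $E^H$ and $(\tau_{\le0}E^{H'})^{h\Gamma}$ are.
\end{proof}

\subsection{The indecomposables}

We use the following results of Wilson and Ravenel--Wilson~\cite{W1,RW}. The integral homology of the identity component of $\Omega^\infty\Sigma^{2k}MU$ is a polynomial algebra on even dimensional generators. It is generated by the images of the classes $\beta_I$ under the maps
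\[
ax_1\cdots x_j:(\cp^\infty)^{\wedge j}\to\Omega^\infty\Sigma^{2k}MU,\qquad j\ge1,\quad a\in\pi_{2j}\Sigma^{2k}MU,
\]
where $x_i$ is the orientation class of the $i$th factor. These images are the Hopf ring monomials $[a]\circ b_{i_1}\circ\dots\circ b_{i_j}$. The underlying $MU$-module of $E$ is a wedge of finite type of even suspensions of $MU$. So the same statements hold for $X'$, with $a\in\pi^u_{2j}E$.

Let $V=QH_*X'$ be the module of indecomposables. The homology suspension
\[
V\to H_*E=\cH\otimes H_*W
\]
is equivariant. It is injective, since it is so rationally and $V$ is torsion free. It sends the generator above to $ac_{i_1}\cdots c_{i_j}$, where $c_1=1$. Give $H_*W$ degree $0$, and write $(-)^\circ$ for the part of a bigraded module of index $0$ and positive degree. The ring $\cQ$ is generated over $\Lambda$ by the $b_j$ alone, because $\gamma b=\theta\circ b$ in $\cQ$. Setting $b_1=1$ therefore identifies
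\begin{equation}\label{eq:V}
(\cQ\otimes H_*W)^\circ\approx V.
\end{equation}

By Proposition~\ref{prop:Q}, $V$ is isomorphic to $\pi^u_{>0}E$, and the map
\begin{equation}\label{eq:RV}
(R\otimes H_*W)^\circ\to V
\end{equation}
is a split epimorphism of $\Z[G]$-modules.

\begin{lem}\label{lem:Z}
There are a standard space $Z$, all of whose summands have $j\ge1$, and a pointed $G$-map $Z\to X'$, such that $\tilde H_*Z\to V$ is a split epimorphism of $\Z[G]$-modules.
\end{lem}

\begin{proof}
It suffices to factor~\eqref{eq:RV} through $\tilde H_*Z$. The source of~\eqref{eq:RV} has a basis of tensor products of a monomial with a cell. Consider a basis element with stabilizer $H$. Its cell $\omega$ is the class of a summand $S^{m\rho_H}$ of the restriction of $W$ to $H$. Its monomial is a norm from $C_2$ to $H$ times a power of $b_1$. Since the total index is $0$, the exponent of $b_1$ is divisible by $|H|/2$, so this power is a norm too. The basis element is thus
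\[
y=\pm N_{C_2}^H\big(a\cdot\gamma^{l_1}b_{i_1}\cdots\gamma^{l_j}b_{i_j}\big)\otimes\omega,
\]
where $j\ge1$, $0\le l_1,\dots,l_j<\mu$, and $a\in\Lambda$ is a monomial of weight $j-m$.

By~\eqref{eq:pi0} the class $a$ lifts to $\bar a\in\pi^{C_2}_{(j-m)\rho}\MUG$. The product of $\bar a$ with the Real orientations $\gamma^{l_1}x_1,\dots,\gamma^{l_j}x_j$ is a $C_2$-map
\[
\Sigma^\infty(\cp^\infty)^{\wedge j}\to S^{m\rho}\wedge\MUG.
\]
Since $\MUG$ is a commutative $G$-ring spectrum, its norm gives an $H$-map
\[
\Sigma^\infty T_H^j\to S^{m\rho_H}\wedge\MUG\to E.
\]
The adjoint $T_H^j\to X'$ sends $N_{C_2}^H\beta_I$, up to sign, to the image of $y$ in $V$. This image is nonzero, so $H$ acts on $y$ and on $N_{C_2}^H\beta_I$ through the same character.

Let $Z$ be the wedge of the spaces $G_+\wedge_HT_H^j$ over all data $(H,\omega,a,l_1,\dots,l_j)$ of this kind. There are finitely many for each $j$, because $W$ has finite type. Sending one $y$ from each orbit to $\pm N_{C_2}^H\beta_I$ defines the factorization.
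\end{proof}

A section $V\to\tilde H_*Z$ gives equivariant algebra maps
\begin{equation}\label{eq:sym}
\Sym V\to\Sym\tilde H_*Z\to H_*X'.
\end{equation}
Their composite is an isomorphism, since $H_*X'$ is polynomial. In particular $H_*X'\approx\Sym(\pi^u_{>0}E)$ is a regular lattice.

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The underlying space of $Z$ is a wedge of translates of spaces $T^j_H$. Call these translates \emph{blocks}. Suppose given $H\ne1$ and a finite, possibly empty, sequence of pairs $(K_i,B_i)$, in which $1\ne K_i\subset H$ and $B_i$ is a $K_i$-stable block. Then $B_i\approx T_{K_i}^{j_i}$ for some $j_i\ge1$, and
\[
\bigwedge_iN_{K_i}^HB_i\approx T_H^{\sum j_i}.
\]
The stable maps $\Sigma^\infty B_i\to\Sigma^\infty X'\to\Sigma^\infty X'_+$ give
\[
\Sigma^\infty\bigwedge_iN_{K_i}^HB_i\to\Sigma^\infty\Big(\prod_i\Map^{K_i}(H,X')\Big)_+\to\Sigma^\infty X'_+,
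\]
where the second map comes from the transfers and the addition of the infinite loop $G$-space $X$. On underlying homology the composite is the Pontryagin product. Induce these maps up to $G$ and take the wedge over all choices. Only finitely many choices have a given value of $\sum j_i$. We thus obtain a standard space $P$ and a map $\Sigma^\infty P\to\Sigma^\infty X'_+$.

A monomial in the cells of $Z$ with stabilizer $H$ has the form $\prod N_{K_i}^Hz_i$, where $z_i$ is a $K_i$-stable cell of a block $B_i$. The corresponding cell of $\bigwedge N_{K_i}^HB_i$ has the same character of $H$ and the same image in $H_*X'$. So the second map in~\eqref{eq:sym} factors equivariantly through $\tilde H_*P$, and $\tilde H_*P\to H_*X'$ is a split epimorphism.

By Lemma~\ref{lem:Xgood} and Theorem~\ref{thm:criterion}, $\HZ\wedge X'_+\approx\M(\Sym\pi^u_{>0}E)$. The group $C_2$ acts trivially on $\pi^u_0E$, so the suspension spectrum of this $G$-set is a wedge of slice cells. The theorem now follows from~\eqref{eq:product}.
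\end{proof}

Applying Lemma~\ref{lem:phi} to~\eqref{eq:sym} gives

\begin{cor}\label{cor:fixed}
For $H\ne1$, write the $\Z[H]$-module $\pi^u_{>0}E$ as the homology of $\bigvee_iH_+\wedge_{K_i}S^{m_i\rho_{K_i}}$. Then $H_*((X')^H;\F)$ is a polynomial algebra with one generator of dimension $m_i$ for each $i$.\qed
\end{cor}

\begin{rem}\label{rem:hopf}
Since $\M$ is a symmetric monoidal equivalence, the coproducts and the two products on the modules $\HZ\wedge\Omega^\infty(S^{k\rho_G}\wedge\MUG)_+$ are obtained by applying $\M$ to those on underlying homology. For $G=C_2$ the underlying homology is the Ravenel--Wilson Hopf ring, and this is the refined statement proved in~\cite{HH}.
\end{rem}

\begin{rem}\label{rem:q8}
The $Q_8$-space $X=\Omega^\infty N_{C_2}^{Q_8}\MUR$ is not pure. If it were, $H_2X$ would be free over the ring $\mathbb L=\Z\{1,i,j,k\}$ of integral quaternions. Since $\mathbb L_{(2)}$ is a local ring, the summand $H_2X'=\pi_2MU^{\wedge4}$ would be $2$-locally free. But this summand is a left ideal of index $2$ in $H_2MU^{\wedge4}=\mathbb L$, whereas the index of a principal ideal of $\mathbb L_{(2)}$ is a power of $4$.
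\end{rem}

\section{The Wilson splitting}\label{sec:split}

In this section we prove Theorem~\ref{thm:split}. All spectra, rings and lattices are localized at $2$. Theorem~\ref{thm:main} and~\eqref{eq:V} remain valid, since localizing $E$ localizes each of the connected $H$-spaces $(X')^H$ and preserves~\eqref{eq:pi0}.

\subsection{The truncated spectra}\label{sec:trunc}

Let $\epsilon:F\to F'$ be Cartier's strict isomorphism to a $2$-typical law. As in~\cite{BHSZ}, define $t_i\in\Lambda$ by
\[
(\gamma\epsilon\circ\theta\circ\epsilon^{-1})(x)=x+_{\gamma F'}t_1x^2+_{\gamma F'}t_2x^4+_{\gamma F'}\cdots.
\]
Put $z_{2^i}=t_i$, and for $j$ not a power of $2$ let $z_j$ be the coefficient of $x^j$ in $\epsilon$. Modulo the decomposables of $\cH$ these elements are $(\gamma-1)c_{2^i}$ and $-c_j$. By~\eqref{eq:r}, $\Lambda=\Z_{(2)}[G\cdot z_2,G\cdot z_3,\dots]$. Using the twisted monoid rings of~\cite[\S2]{HHR}, put
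\[
A=S^0[G\cdot\bar z_j\mid j\ne2,4,\dots,2^m],\qquad\BPG m=\MUG\underset A\wedge S^0.
\]
The underlying homotopy of this spectrum is $\Lambda\langle m\rangle=\Z_{(2)}[G\cdot t_1,\dots,G\cdot t_m]$. The $z_j$ with $j$ not a power of $2$ generate the kernel of $MU_*\to BP_*$. So over $\Lambda\langle m\rangle$ we have $\epsilon(x)=x$, and all the laws $\gamma^lF$ are $2$-typical.

Let $H\ne1$ have index $s$, and let $\phi$ and $\psi$ be as in the proof of Lemma~\ref{lem:reg}. For $H=C_2$ the next lemma is the height computation of~\cite{BHSZ}.

\begin{lem}\label{lem:height}
The only common zero of the elements $\psi_2,\psi_4,\dots,\psi_{2^{sm}}$ of the ring $\F[\gamma^lt_i\mid l<s,\ i\le m]$ is the origin. In particular they form a regular sequence.
\end{lem}

\begin{proof}
At a common zero, $\phi$ is an automorphism of $F$, and $\phi^{|H|/2}=[-1]_F$ by~\eqref{eq:conj}. The series $\psi$ has the same order as the endomorphism $\phi(x)-_Fx$, which is a power of $2$ or infinite. Work modulo degree $2^{sm+1}$. Then $\phi(x)\equiv x$, and hence $[2]_F(x)\equiv0$. So the $2$-typical laws $\gamma^lF$, which are all isomorphic, are additive in this range, and
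\[
\gamma^l\theta(x)\equiv x+\sum_{i=1}^m(\gamma^lt_i)x^{2^i}.
\]
The composite of these $s$ polynomials has degree at most $2^{sm}$ and is congruent to $x$. It therefore equals $x$, and each of the polynomials has degree one.
\end{proof}

\subsection{A vanishing range}

\begin{prop}\label{prop:range}
If $k\le2^{m+1}-2$, the part of index $\mu k$ of the normalized bar complex $B(\cQ,H_*A,\Z_{(2)})$ is equivariantly the sum of its zeroth homology and a contractible complex.
\end{prop}

\begin{proof}
In each weight the complex is bounded and of finite rank, so by Lemma~\ref{lem:bouc} it is enough to consider its Brauer quotients. Let
\[
D=\F[y_1,\dots,y_e][b_1][\gamma^lb_j\mid2\le j\le n,\ l<s],
\]
where $e=sm$ and the $y_i$ are the $\gamma^lt_i$ of Lemma~\ref{lem:height}. Let $K$ be the Koszul complex over $D$ on the $\gamma^lf_j$ with $j\le n$ and $l<s$. Using Proposition~\ref{prop:Q}, Lemma~\ref{lem:reg} and~\eqref{eq:norm}, we may replace $\Br_H\cQ$ by its Koszul resolution. This identifies the homology of $\Br_HB(\cQ,H_*A,\Z_{(2)})$ in index $\mu k$ with that of $K$ in index $sk$, in any given weight, once $n$ is large.

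By Lemma~\ref{lem:height}, the equations~\eqref{eq:stratum} cut out a subset of $\{y\ne0\}$ which is empty or has codimension $\ell-a$. The count in the proof of Lemma~\ref{lem:reg} then shows that, over $\{y\ne0\}$, the zero locus of the $\gamma^lf_j$ has dimension at most $e+1$. Its codimension there is thus the number of equations. It follows that for $q>0$ the module $H_qK$ is supported on $\{y=0\}$.

Now apply local cohomology with respect to the ideal $(y)$. It leaves $\tau_{\ge1}K$ unchanged, and takes $H_0K$ to a complex in non-positive homological degrees. The local cohomology of $D$ is concentrated in cohomological degree $e$. So for $q>0$ the module $H_qK$ is a subquotient of
\[
K_{q+e}\otimes_DH^e_{(y)}(D).
\]
The class of least index in $H^e_{(y)}(D)$ is $(y_1\cdots y_e)^{-1}$, and the generators of $K_{q+e}$ have index $q+e$. Hence $H_qK$ lies in indices at least
\[
q+sm+s\sum_{i=1}^m(2^i-1)=q+s(2^{m+1}-2)>sk.\qedhere
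\]
\end{proof}

\subsection{Construction of the section}

Write $X_k\to Y_k$ for the map in Theorem~\ref{thm:split}.

\begin{lem}\label{lem:Ypure}
If $0<k\le2^{m+1}-2$ then $Y_k$ is pure.
\end{lem}

\begin{proof}
The spectrum $S^{k\rho_G}\wedge\BPG m$ is the realization of the bar construction $E_q=S^{k\rho_G}\wedge\MUG\wedge A^{\wedge q}$. All fixed point spectra of the $E_q$ are $0$-connected, so $Y_k\approx|\Omega^\infty E_\bullet|$. Each $\Omega^\infty E_q$ is pure by Theorem~\ref{thm:main}.

Let $V_\bullet=QH_*\Omega^\infty E_\bullet$. By~\eqref{eq:V} and the naturality of the homology suspension, its normalized complex is the complex of Proposition~\ref{prop:range} tensored with $H_*S^{k\rho_G}$. So there is a summand $V\subset V_0$ such that the map from the constant simplicial module $V$ to $V_\bullet$ is an equivariant simplicial homotopy equivalence. Since we work over $\Z_{(2)}$, the lattice $V$ is regular.

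Lifting $V$ to $H_*\Omega^\infty E_0$ by~\eqref{eq:sym}, we get a map of simplicial algebras
\begin{equation}\label{eq:simplicial}
\Sym V\to H_*\Omega^\infty E_\bullet.
\end{equation}
Filter both sides by powers of the augmentation ideal. The filtrations are finite in each weight, and by~\eqref{eq:sym} they split equivariantly in each simplicial degree. The associated graded maps $\Sym^iV\to\Sym^iV_\bullet$ are equivariant simplicial homotopy equivalences. Therefore~\eqref{eq:simplicial} and all its Brauer quotients are quasi-isomorphisms. By Lemma~\ref{lem:phi} and the skeletal spectral sequence, the composite
\[
\M(\Sym V)\to\HZ\wedge(\Omega^\infty E_0)_+\to\HZ\wedge(Y_k)_+
\]
is an isomorphism on $\pi^u_*$ and on every $\pi_*\bar\Phi^H$.
\end{proof}

\begin{lem}\label{lem:section}
If $Y_k$ is pure then $X_k\to Y_k$ has a pointed equivariant section.
\end{lem}

\begin{proof}
Let $A'$ be the twisted monoid ring on all the $\bar z_j$. The fibre $J$ of $\MUG\to\BPG m$ is $\MUG\wedge_{A'}I$ for a monomial ideal $I\subset A'$. The Reduction Theorem states that $\MUG\wedge_{A'}S^0\approx\HZ$. So filtering $I$ by dimension exhibits $S^{k\rho_G}\wedge J$ as the limit of a bounded below tower with pure layers (see~\cite[\S6]{HHR} and~\cite[\S2]{BHLSZ}).

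For a pure module $L$ we have $[\Sigma^\infty Y_k,\Sigma L]^G=0$ by~\eqref{eq:gap}. Both terms in the Milnor sequence for $[\Sigma^\infty Y_k,\Sigma S^{k\rho_G}\wedge J]^G$ therefore vanish. Hence the counit $\Sigma^\infty Y_k\to S^{k\rho_G}\wedge\BPG m$ lifts to $S^{k\rho_G}\wedge\MUG$.
\end{proof}

These lemmas give a section for $k=2^{m+1}-2$, and applying $\Omega^{\rho_G}$ repeatedly gives one for every smaller $k$. For such $k$ the module $\HZ\wedge(Y_k')_+$ is a retract of a $2$-local pure module of finite type, and so is pure. The space $Y_k$ inherits~\eqref{eq:pi0} from $X_k$, and hence decomposes as in~\eqref{eq:product}. This proves the first half of Theorem~\ref{thm:split}.

\subsection{Sharpness}

The obstruction to going further is non-equivariant. Write $\mathbf B_m$ for the underlying spectrum of $\BPG m$, and put
\[
h=\mu m,\qquad l=1+\mu(2^{m+1}-2).
\]

\begin{lem}\label{lem:odd}
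The groups $\mathbf B_m^*((\rp^\infty)^n)$ are concentrated in even degrees for $n\le h+1$, but $\mathbf B_m^{2l+1}((\rp^\infty)^{h+2})\ne0$.
\end{lem}

\begin{proof}
Write $\Lambda\langle m\rangle=\Z_{(2)}[y_1,\dots,y_h]$ and $y_0=2$. Let
\[
D_i=\Z_{(2)}[\![y_1,\dots,y_h,x_0,\dots,x_{i-1}]\!],\qquad D=D_{h+2}.
\]
The regular local ring $D_i$ is the product of the groups $\mathbf B_m^n((\cp^\infty)^i)$ over all $n$. So regularity and ideal membership for homogeneous elements can be tested in it.

Put $a_i=[2]_F(x_i)$. We claim that $a_0,\dots,a_h$ is a regular sequence. It suffices to show that a prime $\mathfrak p\subset D$ containing it has height at least $h+1$. Let $\mathfrak p_i=\mathfrak p\cap D_i$. If $\mathfrak p_0$ is maximal there is nothing to prove. Otherwise, by Lemma~\ref{lem:height} with $H=C_2$, some coefficient of $[2]_F(x)$ lies outside $\mathfrak p_0$. Then for $i\le h$ the element $a_i$ lies in $\mathfrak p_{i+1}$ but not in the prime $\mathfrak p_i[\![x_i]\!]$, so the height rises at each step. This proves the claim. The first assertion follows from the Gysin sequence of the circle bundle $\rp^\infty\to\cp^\infty$, whose Euler class is $[2]_F(x)$.

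Write $[2]_F(x)=\sum_{i=0}^hy_i\lambda_i(x)$ with $\lambda_i$ homogeneous, and let
\[
\delta=\det\big(\lambda_i(x_j)\big)_{0\le i,j\le h}.
\]
The cohomological degree of $\delta$ is $2+2\mu\sum_{i=1}^m2^i=2l$. Put $(a)=(a_0,\dots,a_h)$ and $(y)=(y_0,\dots,y_h)$. Comparison of Koszul resolutions identifies
\[
\Ext_D^{h+1}(D/(y),D)\to\Ext_D^{h+1}(D/(a),D)
\]
with the map $D/(y)\to D/(a)$ given by multiplication by $\delta$. This map is injective, because $(y)/(a)$ is killed by $(a)$ and so $\Ext^h_D((y)/(a),D)=0$. Thus $\delta$ is a nonzero element of $\mathbf B_m^{2l}((\rp^\infty)^{h+1}\times\cp^\infty)$ which is killed by $(y)$, and in particular by $a_{h+1}$. One more Gysin sequence gives the second assertion.
\end{proof}

Suppose now that $\mu\ge2$ and $k\ge2^{m+1}-1$, so that $2\mu k\ge2l+2$. The map $X_k\to Y_k$ factors through the corresponding space for $\BPG{m+1}$. If it had a section, then by looping,
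\[
\mathbf B_{m+1}^{2l+1}\big((\rp^\infty)^{h+2}\big)\to\mathbf B_m^{2l+1}\big((\rp^\infty)^{h+2}\big)
\]
would be onto. By Lemma~\ref{lem:odd} the source is zero and the target is not. So there is no section, and by Lemma~\ref{lem:section} the space $Y_k$ is not pure. This completes the proof of Theorem~\ref{thm:split}.

\appendix
\section{Conventions}

\begin{itemize}
\item Equivariant spectra are genuine. We write $\pi^u_*$ for underlying homotopy, $\Phi^H$ for geometric fixed points, and $\rho$ for $\rho_{C_2}$.
\item $H_*$ without coefficients is the integral homology of the underlying space or spectrum, with its $G$-action.
\item A graded module has \emph{finite type} if it is bounded below and finitely generated in each degree. A wedge has finite type if its underlying homology does.
\item $\Z[\pi^u_0E]$ is the permutation module on the $G$-set $\pi^u_0E$, placed in weight $0$.
\item A space $X$ is \emph{$2$-locally pure} if $\HZ_{(2)}\wedge X_+$ is the localization of a pure module. Sections of maps of spaces are taken up to homotopy.
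\end{itemize}

\end{document}
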